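\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, stmaryrd, titlesec}
\usepackage[hidelinks]{hyperref}
\titlelabel{\thetitle.\,\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{main}}
\newtheorem*{asymagain}{Theorem \ref{asym}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\range}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{\bf\Large A short proof of the formula for edge bootstrap percolation
on the Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the $r$-edge bootstrap percolation process on a graph $G$, a vertex
that meets at least $r$ active edges activates all of its edges. Let $m_e(G,r)$
be the least number of edges that must be active at the start for the process
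to reach every edge. Miralaei, Mohammadian and Tayfeh-Rezaie determined this
number for the Hamming graph $K_n^d$ by establishing and then solving a
recurrence. In this paper, we give a short direct proof of their formula. We
represent the vertices of $K_n^d$ by lines in $\R^{d+1}$ and obtain the lower
bound by counting monomials.
\end{abstract}

\section{Introduction}

Bootstrap percolation describes how activity spreads through a graph under a
local threshold rule. The vertex version goes back to Chalupa, Leath and Reich
\cite{cha} in 1979. The edge version studied here is an instance of weak
saturation, which Bollob\'as \cite{bol} introduced in 1968.

Let $G$ be a finite simple graph and let $r\geqslant0$ be an integer. The
{\sl $r$-edge bootstrap percolation process} starts from a set
$E_0\subseteq E(G)$ of active edges and continues by the rule
\[
E_i=E_{i-1}\cup\big\{e\in E(G)\,\big|\,\text{an endpoint of $e$ meets at least
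$r$ edges of $E_{i-1}$}\big\}.
\]
We call $E_0$ a {\sl percolating set} if some $E_i$ equals $E(G)$, and we write
$m_e(G,r)$ for the least size of such a set. In the {\sl $r$-neighbor bootstrap
percolation process}, it is the vertices that are activated, each as soon as it
has $r$ active neighbors. The corresponding minimum is written $m(G,r)$.

Put $\range{n}=\{0,1,\ldots,n-1\}$. The {\sl Hamming graph} $K_n^d$ has vertex
set $\range{n}^d$, and its edges join the tuples that differ in exactly one
coordinate. Every vertex has degree $(n-1)d$. For $v\in\range{n}^d$, we write
$|v|=v_1+\cdots+v_d$.

Morrison and Noel \cite{mor} determined $m_e(K_2^d,r)$, and Hambardzumyan,
Hatami and Qian \cite{ham} simplified the proof by attaching a polynomial in one
variable to each vertex. With that technique, Bidgoli, Mohammadian and
Tayfeh-Rezaie \cite{bid} found $m_e(K_n^d,r)$ for $r\leqslant n-1$, and Morrison
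and Ogden \cite{ogd} obtained recurrences for other Cartesian products. The
complete answer for Hamming graphs is due to Miralaei, Mohammadian and
Tayfeh-Rezaie.

\begin{theorem}[\cite{mir}]\label{main}
For all integers $n\geqslant2$, $d\geqslant0$ and $0\leqslant r\leqslant(n-1)d$,
\[
m_e\left(K_n^d,r\right)=\sum_{i_1=0}^{r-1}\sum_{i_2=0}^{r-i_1-1}\cdots
\sum_{i_{n-1}=0}^{r-i_1-\cdots-i_{n-2}-1}(r-i_1-\cdots-i_{n-1})
\binom{d}{i_1}\binom{i_1}{i_2}\cdots\binom{i_{n-2}}{i_{n-1}}.
\]
\end{theorem}

\noindent The proof in \cite{mir}, the only one known to us, adds one factor
$K_n$ at a time. It constructs two families of functions on the edges, proves
them linearly independent, deduces a recurrence for $m_e(K_n^d,r)$, and solves
the recurrence through a series of binomial identities.

Our proof needs none of these steps. It starts from the observation that the sum
above counts the monomials in $x_0,x_1,\ldots,x_d$ that have total degree less
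than $r$ and degree less than $n$ in each of $x_1,\ldots,x_d$. We represent the
vertices of $K_n^d$ by lines in $\R^{d+1}$ and the edges by points where these
lines meet. If a percolating set had fewer edges than there are monomials, some
nonzero combination of the monomials would vanish at its points, and hence on
all the lines. This is impossible, because the lines cut every hyperplane
$x_0=t$ with $t<0$ in an $n\times\cdots\times n$ grid.

For completeness, we also derive the following consequence, whose case $n=2$ is
the theorem of Morrison and Noel \cite{mor}.

\begin{theorem}[\cite{mir}]\label{asym}
For fixed integers $n\geqslant2$ and $r\geqslant1$, as $d\to\infty$,
\[
m\left(K_n^d,r\right)=\big(1+o(1)\big)\frac{d^{r-1}}{r!}.
\]
\end{theorem}

Section \ref{method} contains the two elementary facts about polynomials that we
need. In Section \ref{hamming}, we prove matching upper and lower bounds on
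$m_e(K_n^d,r)$ and deduce both theorems. The proof of Theorem \ref{main} relies
on no outside result.

\section{The polynomial method}\label{method}

In this section, we record how the zeros of a polynomial follow the percolation
process. The idea of taking a polynomial that vanishes on a small percolating
set and propagating its zeros along lines is due to Balister, Bollob\'as, Lee
and Narayanan \cite{balister}, who applied it to the axis-parallel lines of a
grid. It is in the spirit of Dvir's work on Kakeya sets \cite{dvir}. The first
lemma is their argument for arbitrary lines. It is also a geometric form of the
argument of \cite{ham}, the restrictions of $P$ to the lines serving as the
polynomials attached to the vertices.

\begin{lemma}\label{lines}
Let $r\geqslant1$, let $G$ be a graph of minimum degree at least $r$, and let
$E_0$ be a percolating set for the $r$-edge process on $G$. Assign a line
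$L_v\subseteq\R^s$ to each vertex $v$ and a point $p_{uv}\in L_u\cap L_v$ to
each edge $uv$, so that distinct edges with a common endpoint receive distinct
points. If a real polynomial $P$ of total degree less than $r$ vanishes at $p_e$
for all $e\in E_0$, then it vanishes on every line $L_v$.
\end{lemma}

\begin{proof}
The restriction of $P$ to a line is a polynomial in one variable of degree less
than $r$. So, if $P$ vanishes at the points of $r$ edges meeting $v$, then it
vanishes on $L_v$, and in particular at the points of all edges meeting $v$. By
induction on $i$, it follows that $P(p_e)=0$ for all $e\in E_i$, and thus for
all $e\in E(G)$. As every vertex meets at least $r$ edges, $P$ vanishes on every
$L_v$.
\end{proof}

The second lemma is standard; see, for example, \cite[Lemma 2.1]{alon}.

\begin{lemma}\label{grid}
Let $A_1,\ldots,A_s\subseteq\R$ be finite sets and let
$Q\in\R[x_1,\ldots,x_s]$ have degree less than $|A_k|$ in $x_k$ for each $k$.
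If $Q$ vanishes on $A_1\times\cdots\times A_s$, then $Q=0$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Write
$Q=\sum_jQ_j(x_1,\ldots,x_{s-1})x_s^j$. For each
$a\in A_1\times\cdots\times A_{s-1}$, the polynomial $Q(a,x_s)$ has degree less
than $|A_s|$ and vanishes on $A_s$, so all its coefficients $Q_j(a)$ are zero.
Hence every $Q_j$ is zero by the induction hypothesis.
\end{proof}

\section{Minimum percolating sets of Hamming graphs}\label{hamming}

In this section, we show that $m_e(K_n^d,r)$ is equal to
\begin{equation}\label{N}
N=\sum_{v\in\range{n}^d,\ |v|<r}\big(r-|v|\big),
\end{equation}
and that $N$ is the sum in Theorem \ref{main}. In the next two lemmas, we assume
that $n\geqslant2$ and $1\leqslant r\leqslant(n-1)d$.

Call a neighbor $u$ of $v$ {\sl lower} if $|u|<|v|$ and {\sl upper} if
$|u|>|v|$. The $k$th coordinate of $v$ can be decreased in $v_k$ ways, so $v$
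has $|v|$ lower neighbors and $(n-1)d-|v|$ upper neighbors. This gives a direct
version of the layer-by-layer constructions in \cite{bid,mir}.

\begin{lemma}\label{upper}
We have $m_e(K_n^d,r)\leqslant N$.
\end{lemma}

\begin{proof}
For each vertex $v$ with $|v|<r$, activate $r-|v|$ edges joining $v$ to upper
neighbors. This is possible as $r\leqslant(n-1)d$, and it uses $N$ edges. We
show by induction on $|v|$ that all edges meeting $v$ become active. The $|v|$
edges to lower neighbors do so by the induction hypothesis. Together with the
edges chosen for $v$, if any, they give at least $r$ active edges at $v$, which
activate the rest.
\end{proof}

\begin{lemma}\label{lower}
We have $m_e(K_n^d,r)\geqslant N$.
\end{lemma}

\begin{proof}
For each vertex $v$, let $L_v\subseteq\R^{d+1}$ be the line consisting of the
points $(x_0,x_1,\ldots,x_d)$ with
\begin{equation}\label{line}
x_k=v_k(x_0-2nk-v_k)\qquad\text{for }k=1,\ldots,d.
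\end{equation}
If $u$ and $v$ differ only in the $k$th coordinate, then $L_u$ and $L_v$ meet at
a point $p_{uv}$ with
\[
x_0=2nk+u_k+v_k.
\]
Indeed, the $k$th equation then reads $x_k=u_kv_k$ for both lines, and their
other equations coincide. Dividing this value of $x_0$ by $2n$ gives quotient
$k$ and remainder $u_k+v_k$, so $v$ and $p_{uv}$ determine $u$. Thus distinct
edges meeting $v$ receive distinct points.

Suppose that $E_0$ is a percolating set with $|E_0|<N$. By \eqref{N}, there are
exactly $N$ monomials
\[
x_0^jx_1^{a_1}\cdots x_d^{a_d}\qquad\text{with }a\in\range{n}^d\text{ and }
0\leqslant j<r-|a|.
\]
Vanishing at a point is one homogeneous linear condition, so some nonzero linear
combination $P$ of these monomials vanishes at $p_e$ for all $e\in E_0$. The
total degree of $P$ is less than $r$, so $P$ vanishes on every $L_v$ by Lemma
\ref{lines}.

Fix a real number $t<0$. By \eqref{line}, the polynomial $P(t,x_1,\ldots,x_d)$
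vanishes on $A_1\times\cdots\times A_d$, where
\[
A_k=\big\{i(t-2nk-i)\,\big|\,i\in\range{n}\big\}.
\]
Here $|A_k|=n$, since $i(t-2nk-i)$ is strictly decreasing for $i\geqslant0$. As
$P$ has degree less than $n$ in each of $x_1,\ldots,x_d$, Lemma \ref{grid} shows
that $P(t,x_1,\ldots,x_d)$ is the zero polynomial. Therefore $P$ vanishes on the
whole open half-space $x_0<0$, and so $P=0$, a contradiction.
\end{proof}

To obtain the main theorem, it only remains to group the terms of \eqref{N}.

\begin{mainagain}
For all integers $n\geqslant2$, $d\geqslant0$ and $0\leqslant r\leqslant(n-1)d$,
\[
m_e\left(K_n^d,r\right)=\sum_{i_1=0}^{r-1}\sum_{i_2=0}^{r-i_1-1}\cdots
\sum_{i_{n-1}=0}^{r-i_1-\cdots-i_{n-2}-1}(r-i_1-\cdots-i_{n-1})
\binom{d}{i_1}\binom{i_1}{i_2}\cdots\binom{i_{n-2}}{i_{n-1}}.
\]
\end{mainagain}

\begin{proof}
If $r=0$, then the empty set percolates and the sum is empty. Let $r\geqslant1$,
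so that $m_e(K_n^d,r)=N$ by Lemmas \ref{upper} and \ref{lower}. Setting
$I_j=\{k\,|\,v_k\geqslant j\}$ gives a bijection between the vertices $v$ and
the chains $\{1,\ldots,d\}\supseteq I_1\supseteq\cdots\supseteq I_{n-1}$, under
which $|v|=|I_1|+\cdots+|I_{n-1}|$. The number of chains with $|I_j|=i_j$ for
all $j$ is $\binom{d}{i_1}\binom{i_1}{i_2}\cdots\binom{i_{n-2}}{i_{n-1}}$. The
sum in the statement runs over all tuples of nonnegative integers with
$i_1+\cdots+i_{n-1}<r$, and so it equals $N$.
\end{proof}

\begin{remark}
For $r\leqslant n-1$, the monomials in Lemma \ref{lower} are all those of degree
less than $r$ in $d+1$ variables, which explains the value
$m_e(K_n^d,r)=\binom{d+r}{d+1}$ found in \cite{bid}. Note also that the factors
need not have the same size. Taking $n=\max_kn_k$ in \eqref{line}, the same
proofs show that, for $0\leqslant r\leqslant\sum_k(n_k-1)$, the number
$m_e(K_{n_1}\square\cdots\square K_{n_d},r)$ is given by \eqref{N} with $v$
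ranging over $\range{n_1}\times\cdots\times\range{n_d}$.
\end{remark}

We finish with the $r$-neighbor process. The deduction follows \cite{mir}, which
extends the one for hypercubes in \cite{mor}, except that we use a slightly
larger initial set to shorten the verification. It requires R\"odl's theorem
\cite{rodl}: for fixed $r\geqslant2$ and $d\to\infty$, there is a family
$\mathcal{F}$ of $\frac{1+o(1)}{r}\binom{d}{r-1}$ subsets of $\{1,\ldots,d\}$,
each of size $r$, such that every subset of size $r-1$ lies in a member of
$\mathcal{F}$.

\begin{asymagain}
For fixed integers $n\geqslant2$ and $r\geqslant1$, as $d\to\infty$,
\[
m\left(K_n^d,r\right)=\big(1+o(1)\big)\frac{d^{r-1}}{r!}.
\]
\end{asymagain}

\begin{proof}
Since $K_n^d$ is connected, $m(K_n^d,1)=1$. So let $d\geqslant r\geqslant2$.
Given a percolating set of vertices, activate $r$ edges at each of its members.
Going through the vertices in their order of activation, we see that each one
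comes to meet $r$ active edges, so the chosen edges percolate. Keeping only the
terms of \eqref{N} with $v\in\{0,1\}^d$ and $|v|=r-1$, we get
\[
r\cdot m\left(K_n^d,r\right)\geqslant m_e\left(K_n^d,r\right)=N
\geqslant\binom{d}{r-1}.
\]

For the upper bound, activate the characteristic vectors of the members of
$\mathcal{F}$ and the $O(d^{r-2})$ vertices with at most $r-2$ nonzero
coordinates. These are $(1+o(1))d^{r-1}/r!$ vertices in all. Any other vertex
$v$ either has $|v|\geqslant r$ or is the characteristic vector of a set of size
$r-1$. In the first case, it has at least $r$ lower neighbors. In the second, it
has $r-1$ lower neighbors and an initially active upper neighbor. By induction
on $|v|$, every vertex becomes active.
\end{proof}

The exact value of $m(K_n^d,r)$ is still unknown in general, even for $n=2$. See
\cite{noel} for recent progress on hypercubes.

\end{document}
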